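# Irrational average indices on pinched Finsler spheres: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Wang proved that a pinched Finsler $n$-sphere with finitely many prime closed geodesics has at least $\lfloor n/2\rfloor-2$ of them with irrational average index, and at least $n-3$ if the metric is bumpy. We give a short proof of both statements. It uses no index theory of symplectic paths. The common index jump theorem is replaced by an elementary fact about Riemann sums of step functions.

## 1. Introduction

Let $F$ be a Finsler metric on $S^n$ with reversibility $\lambda=\max\{F(-v):F(v)=1\}$, whose flag curvature satisfies

$$\Big(\frac{\lambda}{\lambda+1}\Big)^2<K\le 1. \tag{P}$$

For a closed geodesic $c$ we write $L(c)$, $\operatorname{ind}(c)$ and $\operatorname{null}(c)$ for its length, Morse index and nullity. The nullity does not count the direction of reparametrization. The $k$-th iterate of $c$ is $c^k$, and the average index is $\alpha(c)=\lim_{k\to\infty}\operatorname{ind}(c^k)/k$. Thus $L(c^k)=kL(c)$ and $\alpha(c^k)=k\alpha(c)$.

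**Theorem.** *Let $n\ge4$. Suppose that $(S^n,F)$ satisfies* (P) *and has finitely many prime closed geodesics. Put $r=n-2$ if all prime closed geodesics have nullity zero, and $r=\lfloor (n-1)/2\rfloor$ otherwise. Then there are prime closed geodesics $c_1,\dots,c_r$ with*

$$\frac{\alpha(c_j)}{\alpha(c_k)}=\frac{L(c_j)}{L(c_k)}\notin\mathbb Q\qquad (j\ne k).$$

*In particular, they are distinct, and at least $r-1$ of them have irrational average index.*

We always have $r-1\ge\lfloor n/2\rfloor-2$, and $r-1=n-3$ for a bumpy metric. So the Theorem contains both main results of Wang [W1, Theorems 1.2 and 1.3].

### Earlier work

Wang's proof adapts the method of Long and Zhu [LZ] for convex hypersurfaces. By the same method he later obtained the count $\lfloor (n-1)/2\rfloor-1$, within the proofs of [W2]. Duan and Xie [DX] obtained $n-3$ without bumpiness, when the lower bound in (P) is multiplied by $\big(\frac{2n-3}{n-1}\big)^2$. Irrational ratios of mean indices were found by Hu and Ou [HO] for convex hypersurfaces, and by Wang [W3] for dynamically convex ones.

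The proofs in [W1, W2, DX] rest on two bodies of theory, which also underlie the recent multiplicity results of Dong and Duan [DD]:

1. Long's iteration theory for symplectic paths: normal forms, splitting numbers, iteration inequalities and the common index jump theorem of [LZ].
2. Rademacher's relative Fadell–Rabinowitz index and his resonance theorem [R3].

Ginzburg and Gürel [GG] gave more direct proofs of a variant of the jump theorem and of resonance relations for Reeb flows. They work with Conley–Zehnder indices and equivariant symplectic homology.

### What is new

The contribution is the proof; the counts are those of [W1, W2]. We keep the plan of Long–Zhu and Wang, which is to find a window of degrees that only one iterate of each prime closed geodesic can reach. We quote no result from either theory above.

- The first theory is replaced by Lemma 2. The index jump identities are *linear* in Bott's index function and hold for every step function. It is therefore enough to check them on the indicator function of an interval. Degenerate, rational and irrational eigenvalues need no separate treatment.
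- What is needed from the second theory is proved directly in Lemmas 3 and 4. The topology comes from one Gysin sequence. Resonance comes from the fact that a monotone sequence in a finite set is eventually constant.

## 2. Classical background

Throughout, $d=n-1$ and the hypotheses of the Theorem are in force. Besides textbook algebraic topology and Dirichlet's approximation theorem, we use the following three facts. The proof in [W1] relies on them or on their refinements as well.

**(A) The length estimate** [R4]. Under (P), every closed geodesic on $S^n$ has length at least $\pi(1+1/\lambda)$.

**(B) Bott's formula** ([B]; see [R2, Ch. 4] for Finsler metrics). Let $c:\mathbb R/\mathbb Z\to S^n$ be a closed geodesic. For $t\in\mathbb R/\mathbb Z$, let $V_t$ be the space of complex normal $H^1$ vector fields along $c|_{[0,1]}$ with $X(1)=e^{2\pi it}X(0)$. Let $I(t)$ be the index, and $J(t)$ the index plus the nullity, of the index form on $V_t$.

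The functions $I$ and $J$ are equal and locally constant outside the finite set of $t$ for which $e^{2\pi it}$ is an eigenvalue of the linearized Poincaré map. This set contains $0$ exactly when $\operatorname{null}(c)>0$. Writing

$$S_k(f)=\sum_{j=0}^{k-1}f(j/k),$$

we have

$$\operatorname{ind}(c^k)=S_k(I),\qquad \operatorname{ind}(c^k)+\operatorname{null}(c^k)=S_k(J),\qquad \alpha(c)=\int_0^1I=\int_0^1J .$$

**(C) Morse theory for isolated critical orbits** ([GM], [C, §I.7], [K, §1.4]; see [R2, Ch. 6] and [BL, §3] for Finsler metrics). Let $\Lambda=\Lambda S^n$ be the space of $H^1$ loops, on which $S^1$ acts by rotating the parameter. Let $E$ be the energy, and let $S^n\subset\Lambda$ be the constant loops. Borel cohomology $H^*_{S^1}$ is taken with rational coefficients. It is a module over $H^*(BS^1)=\mathbb Q[u]$, where $\deg u=2$.

Closed geodesics exist by the Lyusternik–Fet theorem, and only finitely many are prime. So the positive critical values of $E$ form a sequence $e_1<e_2<\cdots$ tending to infinity. Choose $0<a_0<e_1<a_1<e_2<\cdots$ and put $\Lambda_s=\{E\le a_s\}$. Then $\Lambda_0$ deformation retracts equivariantly onto $S^n$. For $s\ge1$, deformation and excision give an isomorphism of $\mathbb Q[u]$-modules

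$$H^*_{S^1}(\Lambda_s,\Lambda_{s-1})\cong\bigoplus_{S^1\gamma}H^*_{S^1}(U_\gamma^-\cup S^1\gamma,\ U_\gamma^-).$$

Here $S^1\gamma$ runs over the critical orbits of energy $e_s$, the set $U_\gamma$ is an invariant tubular neighbourhood of $S^1\gamma$, and $U_\gamma^-=U_\gamma\cap\{E<e_s\}$. The summand belonging to $\gamma$ vanishes in all degrees outside

$$\Delta(\gamma):=[\operatorname{ind}(\gamma),\ \operatorname{ind}(\gamma)+\operatorname{null}(\gamma)].$$

The next estimates are well known (see [R1, R4, R5]). We include their proofs.

**Lemma 1.** *Every closed geodesic $c$ satisfies*

$$\Delta(c)\subset[\alpha(c)-d,\ \alpha(c)+d],\qquad \operatorname{ind}(c)\ge d,\qquad \alpha(c)>d.$$

*Proof.* The fields vanishing at both ends form a subspace of codimension $d$ in every $V_t$. Intersecting a negative definite or negative semidefinite subspace with it gives $I(t)-d\le I(0)$ and $J(0)-d\le J(t)$. Integration over $t$ proves the first assertion.

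Let $\delta=\min K$. By (P) and (A) we can choose $\ell$ with $\pi/\sqrt\delta<\ell<L(c)$. On a unit speed geodesic segment of length $\ell$, the fields $X(s)=\sin(\pi s/\ell)Y(s)$, with $Y$ parallel and normal, form a $d$-dimensional space. On it the index form is at most $(\pi^2/\ell^2-\delta)\int|X|^2$, hence negative definite. Using non-overlapping segments of $c^k$ gives $\operatorname{ind}(c^k)\ge d\lfloor kL(c)/\ell\rfloor$. Thus $\operatorname{ind}(c)\ge d$ and $\alpha(c)\ge dL(c)/\ell>d$. ∎

## 3. Riemann sums of step functions

Let $\|x\|$ be the distance from $x$ to $\mathbb Z$. A *step function* is a function that is locally constant outside a finite set, on which its values are arbitrary.

**Lemma 2.** *Let $f:[0,1)\to\mathbb R$ be a step function. Let $m\to\infty$ along a sequence of integers such that $\|m\theta\|\to0$ for every discontinuity $\theta\in(0,1)$ of $f$. Then*

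$$S_{m+1}(f)-m\int_0^1f\ \longrightarrow\ f(0),\qquad S_{m-1}(f)-m\int_0^1f\ \longrightarrow\ f(0)-f(0^+)-f(1^-).$$

*Proof.* Both assertions are linear in $f$, and both are clear for the constant $1$ and for the indicator function of $\{0\}$. So we may assume that $f$ is the indicator function of $[0,\theta)$ or $[0,\theta]$, where $0<\theta<1$ and $m\theta=p+o(1)$ with integers $p=p(m)$. For large $m$,

$$p-1<(m-1)\theta<p<(m+1)\theta<p+1 .$$

Hence $S_{m+1}(f)=p+1$ and $S_{m-1}(f)=p$. The two limits are $1$ and $0$, as asserted. ∎

## 4. A sequence of closed geodesics

The conclusions of the next two lemmas go back to Rademacher [R3]; see also [W1, §2]. The first half of the proof of Lemma 4 is the usual Lusternik–Schnirelmann argument. The second half is in the spirit of the proof of the resonance relations in [GG].

**Lemma 3.** *There is a class $z\in H^{n+1}_{S^1}(\Lambda,S^n)$ with $u^kz\ne0$ for all $k\ge0$.*

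*Proof.* Let $\omega_n$ be the orientation class of $S^n$, viewed in $H^*_{S^1}(S^n)=H^*(S^n)[u]$, and let $z$ be its coboundary. By the exact sequence of the pair, we must show that $u^k\omega_n$ does not extend to a class in $H^*_{S^1}(\Lambda S^n)$.

First consider the group $S^3$ of unit quaternions. Right multiplication makes $\Lambda S^3$ an $S^1$-equivariant principal $S^3$-bundle over $B=\Lambda S^3/S^3\cong\Omega S^3$. We have $H^*(B)=\mathbb Q[x]$ with $\deg x=2$. As all degrees are even, $H^*_{S^1}(B)=\mathbb Q[u,x]$.

The loops $t\mapsto e^{2\pi it}g$, with $g\in S^3$, form a fibre on which $S^1$ acts by the Hopf action. At the corresponding fixed point of $B$, the equivariant Euler class $e$ restricts to $\pm u^2$. So $e\neq0$, and the Gysin sequence gives $H^*_{S^1}(\Lambda S^3)=\mathbb Q[u,x]/(e)$. This vanishes in odd degrees, so $u^k\omega_3$ does not extend.

For $n\ge4$, take a smooth map $\varphi:S^{n-3}\times S^3\to S^n$ of degree one. It extends to an equivariant map

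$$S^{n-3}\times\Lambda S^3\to\Lambda S^n,\qquad (p,\gamma)\mapsto\varphi(p,\gamma(\cdot)).$$

If $u^k\omega_n$ had an extension, the coefficient of $\omega_{n-3}$ in the Künneth decomposition of its pullback would extend $u^k\omega_3$. ∎

**Lemma 4.** *There are closed geodesics $\gamma_q$, for $q=n+1,n+3,n+5,\dots$, such that*

$$q\in\Delta(\gamma_q)\qquad\text{and}\qquad L(\gamma_q)<L(\gamma_{q+2}).$$

*For large $q$, the ratio $L(\gamma_q)/\alpha(\gamma_q)$ is independent of $q$, and hence $\alpha(\gamma_q)<\alpha(\gamma_{q+2})$.*

*Proof.* For $q=n+1+2k$, regard $z_q=u^kz$ as a nonzero class in $H^q_{S^1}(\Lambda,\Lambda_0)$. It pairs nontrivially with some relative cycle, and $E$ is bounded on that cycle. So there is a least $s=s(q)\ge1$ such that $z_q$ has nonzero restriction to $(\Lambda_s,\Lambda_0)$. By the exact sequence of the triple, this restriction is the image of a nonzero class $y\in H^q_{S^1}(\Lambda_s,\Lambda_{s-1})$. By (C), there is a closed geodesic $\gamma_q$ of energy $e_s$ with $q\in\Delta(\gamma_q)$.

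Every closed geodesic $\gamma$ has a finite isotropy group $\Gamma$, so $H^2_{S^1}(U_\gamma)=H^2(B\Gamma;\mathbb Q)=0$. Hence $u$ annihilates every summand in (C), and $uy=0$. Therefore $z_{q+2}=uz_q$ vanishes on $(\Lambda_s,\Lambda_0)$. This gives $s(q+2)>s(q)$, that is, $L(\gamma_{q+2})>L(\gamma_q)$.

The ratio $L/\alpha$ does not change under iteration, so $\rho_q=L(\gamma_q)/\alpha(\gamma_q)$ takes only finitely many values. By Lemma 1, $|\alpha(\gamma_q)-q|\le d$. Thus

$$\frac{\rho_{q+2}}{\rho_q}>\frac{\alpha(\gamma_q)}{\alpha(\gamma_{q+2})}\longrightarrow1 .$$

The left side takes finitely many values, so it is eventually at least $1$. Hence $\rho_q$ is eventually nondecreasing, and therefore eventually constant. ∎

## 5. Proof of the Theorem

**Step 1: choice of iterates.** For each prime closed geodesic $c$, let $\Theta_c\subset(0,1)$ be the finite set of discontinuities of its functions $I$ and $J$. By Dirichlet's simultaneous approximation theorem, there is a sequence of integers $T\to\infty$ along which

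$$\|T/\alpha(c)\|\to0\quad\text{and}\quad\|T\theta/\alpha(c)\|\to0\qquad\text{for all prime }c\text{ and all }\theta\in\Theta_c .$$

This is essentially the choice made in [LZ]. All limits below are taken along this sequence. Let $m_c$ be an integer nearest to $T/\alpha(c)$. Then $m_c=T/\alpha(c)+o(1)$, so

$$m_c\,\alpha(c)=T+o(1),\qquad \|m_c\theta\|\to0\quad(\theta\in\Theta_c). \tag{1}$$

Apply Lemma 2 to $I$ and $J$. If $\operatorname{null}(c)=0$, then $J(0)=J(0^+)=J(1^-)=\operatorname{ind}(c)$. A convergent sequence of integers is eventually constant, so (B) and (1) give, for large $T$,

$$\operatorname{ind}(c^{m_c+1})=T+\operatorname{ind}(c), \tag{2}$$

$$\operatorname{ind}(c^{m_c-1})+\operatorname{null}(c^{m_c-1})=T-\operatorname{ind}(c)\qquad\text{if }\operatorname{null}(c)=0. \tag{3}$$

**Step 2: the window.** Let $c$ be prime and $q\in\Delta(c^k)$. For large $T$, Lemma 1 and (1)–(3) give the following bounds.

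- If $k\ge m_c+2$, then $q\ge T+2\alpha(c)-d+o(1)>T+d$.
- If $k=m_c+1$, then $q\ge T+\operatorname{ind}(c)\ge T+d$.
- If $k=m_c-1$, then $q\le T-\alpha(c)+d+o(1)<T$. If also $\operatorname{null}(c)=0$, then $q\le T-\operatorname{ind}(c)\le T-d$.
- If $k\le m_c-2$, then $q\le T-2\alpha(c)+d+o(1)<T-d$.

Put $W=(T-d,T+d)$ if all prime closed geodesics have nullity zero, and $W=[T,T+d)$ otherwise. We have shown that $\Delta(c^k)$ can meet $W$ only when $k=m_c$.

The interval $W$ contains $2d-1$ consecutive integers in the first case and $d$ in the second. So it contains at least $r$ integers of each parity. For large $T$ we can therefore choose $q_1<\dots<q_r$ in $W$ among $n+1,n+3,\dots$. Since $q_j\in\Delta(\gamma_{q_j})$, we have

$$\gamma_{q_j}=c_j^{\,m_{c_j}}$$

for some prime closed geodesic $c_j$. By Lemma 4, for large $T$ the ratios $L(c_j)/\alpha(c_j)$ are all equal, and

$$m_{c_1}\alpha(c_1)<m_{c_2}\alpha(c_2)<\dots<m_{c_r}\alpha(c_r). \tag{4}$$

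**Step 3: irrationality.** Let $c$ and $c'$ be prime closed geodesics, possibly equal, with $\alpha(c)/\alpha(c')\in\mathbb Q$. The number $m_c\alpha(c)-m_{c'}\alpha(c')$ lies in the discrete group $\alpha(c)\mathbb Z+\alpha(c')\mathbb Z$, and it tends to $0$ by (1). So it equals $0$ for large $T$.

There are only finitely many such pairs. Fix $T$ so large that this holds for all of them and that Step 2 applies. Then (4) shows that $\alpha(c_j)/\alpha(c_k)\notin\mathbb Q$ for $j\ne k$. By Step 2, this ratio equals $L(c_j)/L(c_k)$. In particular, $c_1,\dots,c_r$ are distinct, and at most one of them has rational average index. ∎
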